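\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Sz}{{\operatorname{Sz}}}
\newcommand{\tw}[1]{{}^#1\!}
\newcommand{\hlf}{\tfrac{1}{2}}
\let\al=\alpha
\let\la=\lambda
\let\eps=\varepsilon
\let\vt=\vartheta

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Minimal degrees]{Minimal degrees for exceptional groups of Lie type
  in non-defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{minimal degrees, exceptional groups, Landazuri--Seitz bounds,
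  Brauer characters, Hecke algebras}

\subjclass[2020]{20C20, 20C33}

\begin{abstract}
We find the exact minimal degree of a non-trivial representation of the groups
$E_6(q)$, $\tw2E_6(q)$, $E_7(q)$, $E_8(q)$, and of $F_4(q)$, $\tw2F_4(q)$ for
$q>2$, in every characteristic not dividing~$q$. Except for the Ree groups, we
also classify the irreducible representations of degree close to this minimum.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Many questions on finite linear groups come down to knowing the least degree
$d_\ell(G)$ of a non-trivial irreducible representation of a quasi-simple group
$G$ in characteristic~$\ell$. For groups of Lie type in non-defining
characteristic this problem goes back to Landazuri and Seitz \cite{LS74}, whose
lower bounds were sharpened by Seitz and Zalesskii \cite{SZ93}. The exact values
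have since been found for the linear, unitary and symplectic groups
\cite{GT99,HM01,GMST,GT04}. For the small exceptional groups, where the
decomposition matrices are almost completely known, see the survey \cite{Ti03}.

For the six families of large exceptional groups the smallest complex degrees
are known \cite{Lu01}, but in positive characteristic there have mostly been
estimates only. The bounds of Hoffman \cite{Ho01} for $E_6(q)$, $E_7(q)$ and
$E_8(q)$, and those of Magaard, Malle and Tiep \cite{MMT} for $\tw2E_6(q)$ and
for $F_4(q)$ with $q$ odd, lie within~3 of the smallest complex degree. For $q$
even, the bounds of \cite{LS74} for $F_4(q)$ and $\tw2F_4(q)$ were improved by
Tiep \cite{Ti06}, and Himstedt \cite{Hi11} obtained the exact value for
$\tw2F_4(q)$ when $\ell>3$. The decomposition matrices of these groups are
still incomplete, and the recent finiteness theorem of Eteve \cite{Et26} does
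not determine their entries.

Here we solve the problem for all six families. Neither $\ell$ nor the defining
characteristic is required to be good. The groups are taken to be of simply
connected type, and $\Phi_d$ denotes the $d$th cyclotomic polynomial evaluated
at~$q$.

\begin{thmA}   \label{thm:A}
 Let $G$ be a group in Table~\ref{tab:main} and $\ell$ a prime not
 dividing~$q$. Then $d_\ell(G)=d_0(G)-1$ if the condition in the last column
 holds, and $d_\ell(G)=d_0(G)$ otherwise.
\end{thmA}

\begin{table}[ht]
\caption{Minimal degrees}   \label{tab:main}
$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 G& d_0(G)& d_\ell(G)=d_0(G)-1\\
\hline
 \tw2F_4(q),\ q=2^{2n+1}>2& \sqrt{q/2}\,(q^2-1)(q^3+1)& \text{never}\\
 F_4(q),\ q>2\text{ even}& \hlf q(q^3-1)^2(q^4+1)& \text{never}\\
 F_4(q),\ q\text{ odd}& q^8+q^4+1& \ell=2\\
 \tw2E_6(q)& q(q^4+1)(q^6-q^3+1)& \ell\mid\Phi_3\\
 E_6(q)& q(q^4+1)(q^6+q^3+1)& \ell\mid\Phi_3\Phi_{12}\\
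 E_7(q)& q(q^6+1)(q^{14}-1)/(q^4-1)& \ell\mid\Phi_2\Phi_{18}\\
 E_8(q)& q(q^6+1)(q^{10}+1)(q^{12}+1)& \ell\mid\Phi_{30}\\
\end{array}$
\end{table}

We do not treat $F_4(2)$, the Tits group or the exceptional covers of
$\tw2E_6(2)$. Apart from the Ree groups, we in fact determine all modules below
a certain threshold.

\begin{thmA}   \label{thm:B}
 Let $k$ be an algebraically closed field of characteristic not dividing~$q$.
 \begin{enumerate}[\rm(a)]
  \item For $G$ and $D$ as in Table~\ref{tab:gap} there is exactly one
   non-trivial simple $kG$-module of dimension less than~$D$.
  \item For $G=F_4(q)$ with $q>2$ even there are exactly four non-trivial simple
   $kG$-modules of dimension less than $q^{11}-2q^8$. They are listed in
   Table~\ref{tab:F4}.
 \end{enumerate}
\end{thmA}

The bound in~(a) is asymptotically best possible, as $D$ has the same leading
term as the second smallest complex degree \cite{Lu01}.

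Like the authors cited above, we count characters of unipotent subgroups and
compare the action of conjugate root subgroups. We also use a change of
polarisation familiar from the theory of minimal representations of $p$-adic
groups (see \cite{GS05}). The additional step is to use these counts to find the
Harish-Chandra series of a small module. In the principal series the module is
then identified by its Hecke algebra, and its dimension is governed by the rank
modulo~$\ell$ of a $q$-analogue of the Cartan matrix.

The first part of the paper provides the general tools: generic vectors in
Section~\ref{sec:setting}, and the relevant Hecke algebra modules in
Section~\ref{sec:hecke}. In the second part we summarise the method in
Section~\ref{sec:strategy} and apply it to the groups of type $E$ in
Section~\ref{sec:E}, to $F_4(q)$ in Sections~\ref{sec:F4odd}
and~\ref{sec:F4even}, and to the Ree groups in Section~\ref{sec:Ree}.
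Theorems~\ref{thm:A} and~\ref{thm:B} are the union of Theorems~\ref{thm:E},
\ref{thm:F4odd}, \ref{thm:F4even} and~\ref{thm:Ree}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Setting and general methods}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite groups of Lie type}   \label{sec:setting}

Let $q$ be a power of a prime $p$ and $k$ an algebraically closed field of
characteristic $\ell\ne p$. We allow $\ell=0$, and modules are
finite-dimensional. For a $p$-subgroup $X$ we write $e_X$ for the idempotent
projecting a module $V$ onto its fixed points $V^X$, and $V_\la$ for the
eigenspace of a linear character $\la$ of~$X$.

Except in Section~\ref{sec:Ree}, $G$ is a simply connected group of type $F_4$,
$E_6$, $\tw2E_6$, $E_7$ or $E_8$ over $\FF_q$. It is quasi-simple, so every root
subgroup acts non-trivially on a non-trivial module. We fix a Borel subgroup
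$B=UT$ and denote by $W$, $\Phi$, $\Delta$ and $X_\al$ the Weyl group, roots,
simple roots and root subgroups of the BN-pair. Thus $\Phi$ has type $F_4$ for
$G=\tw2E_6(q)$. Simple roots are numbered as in Bourbaki, so $\al_1,\al_2$ are
long in type $F_4$. In type $E_n$ all roots are called long. For
$J\subseteq\Delta$ we let $P_J=U_JL_J$ be the standard parabolic subgroup and
set $G_J=\langle X_{\pm\al}\mid\al\in J\rangle$. We abbreviate
$U_{\{\al_2,\al_3\}}$ to $U_{23}$ and so on, and write
$G_\delta=\langle X_{\pm\delta}\rangle$ for any root~$\delta$.

\subsection{Generic vectors}
A non-zero vector of a $kG$-module $V$ is called \emph{$J$-generic} if $X_\al$
acts on it by a non-trivial character for each $\al\in J$, and all other
positive root subgroups fix it. If there is such a vector we say that $V$ is
\emph{$J$-generic}. Harish-Chandra restriction is independent of the parabolic
subgroup \cite{DD93,HL94}, so this property of $V$ only depends on the
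$W$-conjugacy class of~$J$. Note that $V$ fails to be $\{\al\}$-generic
precisely when $G_\al$ acts trivially on $V^{U_\al}$.

\begin{lem}   \label{lem:A2}
 Let $J\subset\Delta$ with $G_J\cong\SL_3(q)$. If $V^{U_J}\ne0$ and $V$ is not
 $J$-generic, then $V^U\ne0$.
\end{lem}

\begin{proof}
Write $J=\{\al,\beta\}$. Assume that $V^U=0$, and let $Y$ be a simple
$kL_J$-submodule of $V^{U_J}$. We exhibit a $J$-generic vector in~$Y$.

Suppose first that $Y$ is cuspidal. Then $X_\al X_{\al+\beta}$ has no fixed
points on $Y$. Its non-trivial characters are conjugate under $G_\beta$, so one
which is trivial on $X_{\al+\beta}$ occurs in~$Y$. The group $X_\beta$ acts on
the corresponding eigenspace, without fixed points since $X_\beta X_{\al+\beta}$
has none. Any eigenvector for $X_\beta$ in this space is $J$-generic.

Otherwise we may assume that $Y$ is a quotient of $R:=R_{L_\al}^{L_J}(X)$ with
$X$ simple and cuspidal. By the Mackey formula the Harish-Chandra restriction of
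$R$ to $L_\al$ is the simple module~$X$. By adjunction, every non-zero submodule
and every non-zero quotient of $R$ has non-zero Harish-Chandra restriction.
Hence $R=Y$. The restriction of $R$ to $U\cap L_J$ has a summand, coming from
the big cell, which is induced from $X_\beta$. The inducing module is a
conjugate of $X|_{X_\al}$ and so has no fixed points. By Frobenius reciprocity
this summand contains a $J$-generic vector.
\end{proof}

\subsection{Polarisations}
In this subsection $G$ is not $F_4(q)$ with $q$ even. For a long root $\beta$
let $Q_\beta$ be generated by the $X_\gamma$ with
$\langle\gamma,\beta^\vee\rangle\ge1$. This is a Heisenberg group with centre
$X_\beta$ (see \cite[\S4]{CKS}), and it has a unique simple module above each
non-trivial character of~$X_\beta$. The roots with
$\langle\gamma,\beta^\vee\rangle=1$ come in pairs $\{\gamma,\beta-\gamma\}$, and
root subgroups from different pairs commute. By a \emph{polarisation} of
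$Q_\beta$ we mean a product of root subgroups, one from each pair.

\begin{lem}   \label{lem:pol}
 Let $N,N'$ be polarisations of $Q_\beta$ and $\la\ne1$ a character of
 $X_\beta$. Then $\dim V_\la=|N|\dim V_\la^N$, and
 $e_{N'}:V_\la^N\to V_\la^{N'}$ is bijective.
\end{lem}

\begin{proof}
As a $kQ_\beta$-module, $V_\la$ is a multiple of
$S=\Ind_{NX_\beta}^{Q_\beta}(1\times\la)$. Each polarisation acts on $S$ by its
regular representation, and $S^N$ consists of the functions supported on
$NX_\beta$. This line is not annihilated by $e_{N'}$, because
$N'\cap NX_\beta=N'\cap N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hecke algebras}   \label{sec:hecke}

The algebra $\cH=e_UkGe_U$ is generated by $Te_U$ and the elements
$\tau_i=e_Un_ie_U$, where $n_i\in G_{\al_i}$ represents the simple reflection
$s_i$ (see \cite{Yo67}). The map $V\mapsto V^U$ is a bijection from the simple
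$kG$-modules with $V^U\ne0$ to the simple $\cH$-modules.

Let $M=V^U$ for such a module. Since $\tau_i$ maps the $T$-eigenspace $M_\vt$
into $M_{s_i\vt}$, the simple module $M$ is a direct sum of eigenspaces, for
characters in a single $W$-orbit. All members of this orbit occur, by
independence of the parabolic subgroup. If $T$ acts trivially, then $M$ is a
module for the Iwahori--Hecke algebra. In that case, when $|X_{\al_i}|=q$, the
operator $E_i:=q(1-\tau_i)$ satisfies $E_i^2=(q+1)E_i$. The trivial $kG$-module
corresponds to the module on which $T$ and all $\tau_i$ act as the identity.

\begin{lem}   \label{lem:rel}
 Let $K\subseteq J\subseteq\Delta$ and $v\in M_\vt$. Assume that $\vt$ is
 trivial on $T\cap G_K$ and has stabiliser $W_K$ in $W_J$. If $V$ is not
 $J$-generic, then
 $$\sum_{w\in W_K}(-1)^{l(w)}e_Un_wv=0,$$
 where $n_w\in G_K$ represents~$w$.
\end{lem}

\begin{proof}
Let $U^-$ be opposite to $U$. Choose a linear character $\psi$ of $U^-\cap L_J$
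which is non-trivial on $X_{-\al}$ exactly for $\al\in J$. The vector
$\sum_u\psi(u)^{-1}uv\in V^{U_J}$ vanishes, since otherwise its image under the
longest element of $W_J$ would be $J$-generic. Now apply $e_U$. For
$u\in Bn_wB$ the vector $e_Uuv$ lies in $M_{w\vt}$, so the component in $M_\vt$
only involves the elements $u\in U^-\cap L_K$. It therefore equals
$\sum_{w\in W_K}a_we_Un_wv$, with
$$a_w=\sum_{u\in U^-\cap L_K\cap Bn_wB}\psi(u)^{-1}.$$
These sums may be evaluated over~$\CC$. The Steinberg character is the only
constituent of $\Ind_{B\cap L_K}^{L_K}(1)$ containing $\psi$. So
$\sum a_we_Un_we_U$ acts on the fixed points of $B\cap L_K$ in this module as a
multiple of the sign idempotent. As $a_1=1$, this gives $a_w=(-1)^{l(w)}$.
\end{proof}

If $\vt=1$ and $K=J=\{\al_i,\al_j\}$ with both root subgroups of order $q$, the
conclusion of the lemma reads
\begin{equation}   \label{eq:rel}
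 E_iE_j=0,\qquad E_iE_jE_i=qE_i,\qquad (E_iE_j)^2=2qE_iE_j,
\end{equation}
according as $i,j$ are joined by no bond, a simple bond or a double bond.

Let $\Gamma$ be a Dynkin diagram of type $A_2$, $E_6$, $E_7$, $E_8$ or $F_4$
with $r$ nodes, where $\ell\ne2$ in the last case. Let $C=(c_{ij})$ be the
symmetric matrix over $k$ with $c_{ii}=q+1$, and with $c_{ij}=0$, $\sqrt q$,
$\sqrt{2q}$ for no bond, a simple bond and a double bond, respectively. The rule
$E_iv_j=c_{ij}v_i$ defines the reflection representation $k^r$ of Curtis,
Iwahori and Kilmoyer \cite{CIK}. We set
$$M_\Gamma:=k^r/\ker C\qquad\text{and}\qquad\delta_\Gamma:=\dim\ker C.$$
The determinant of $C$ is the characteristic polynomial of a Coxeter element,
evaluated at $q$:
$$\begin{array}{c|ccccc}
 \Gamma& A_2& E_6& E_7& E_8& F_4\\ \hline
 \det C& \Phi_3& \Phi_3\Phi_{12}& \Phi_2\Phi_{18}& \Phi_{30}& \Phi_{12}
\end{array}$$

\begin{lem}   \label{lem:refl}
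 Let $M$ be irreducible under operators $E_i$, $i\in\Gamma$, not all zero, which
 satisfy $E_i^2=(q+1)E_i$ and~\eqref{eq:rel}. If $\Gamma=F_4$ assume that
 $E_2E_3\ne0$. Then $M\cong M_\Gamma$. Moreover $\delta_\Gamma\le1$.
\end{lem}

\begin{proof}
Start from a non-zero vector $v_i\in E_iM$, taken to be $v_2\in E_2E_3M$ if
$\Gamma=F_4$. Moving away from this node in the tree $\Gamma$, define
$v_j\in E_jM$ by $E_jv_i=c_{ij}v_j$. By~\eqref{eq:rel} we then have
$E_iv_j=c_{ij}v_i$ for all $i,j$, so $M$ is a quotient of $k^r$. A submodule of
$k^r$ not contained in $\ker C=\bigcap\ker E_i$ contains one of the $v_i$, and
hence all of them. Thus $M\cong M_\Gamma$.

Let $(x_i)\in\ker C$. If $\Gamma$ is a path, then $x_1=0$ successively forces
all $x_i$ to vanish. In type $E_n$ with $q+1\ne0$ in $k$, the assumption $x_1=0$
gives $x_3=x_4=x_2=0$ and then $x_5=\ldots=x_n=0$. If $q+1=0$ in $k$, the
equations at the nodes $1,2,3$ give $x_3=x_4=x_1=0$, and $x_2$ determines the
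remaining coordinates. So $\delta_\Gamma\le1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Minimal degrees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Outline of the method}   \label{sec:strategy}

Three arguments will recur, and we give them names.
\begin{itemize}
\item[(Orb)] Let $A$ be an abelian $p$-group normalised by $H$. If every
 $H$-orbit of non-trivial characters of $A$ has length at least $n$, then $A$
 acts trivially on each $AH$-module of dimension less than~$n$.
\item[($\cH$)] A simple module $V$ with $V^U\ne0$ is determined by the
 $\cH$-module $V^U$. Each subset $J$ for which $V$ is not $J$-generic imposes a
 relation on $V^U$, by Lemma~\ref{lem:rel}.
\item[(Red)] Let $\chi$ be an ordinary character. The composition factors of its
 $\ell$-modular reduction which have non-zero $U$-fixed points correspond, with
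 multiplicities, to the composition factors of the reduction of the
 $\cH$-module $\chi^U$. If $\chi^U$ is the reflection representation for
 $\Gamma$, they consist of the module attached to $M_\Gamma$ and
 $\delta_\Gamma$ trivial modules.
\end{itemize}
Degrees of ordinary characters are taken from \cite[\S13.9]{Ca} and \cite{Lu01}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal degrees of $E_6(q)$, $\tw2E_6(q)$, $E_7(q)$ and $E_8(q)$}
\label{sec:E}

The first step also applies to $F_4(q)$ with $q$ odd. Let $\theta$ be the
highest root and $\beta$ the unique simple root not orthogonal to it. Both are
long. Let $\Phi(i,j)$ be the set of roots $\gamma$ with
$\langle\gamma,\theta^\vee\rangle=i$ and $\langle\gamma,\beta^\vee\rangle=j$,
and let $X(i,j)$ be generated by the corresponding root subgroups. The positive
roots are $\theta$, $\beta$, $\theta-\beta$, the elements of $\Phi(1,1)$,
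$\Phi(1,0)$ and $\Phi(0,-1)$, and the positive elements of $\Phi(0,0)$.

The groups $X(1,1)$, $X(1,0)$ and $X(0,-1)$ are abelian of the same order $q^a$
and are normalised by $H:=X(0,0)$. Up to duality, each is the $H$-module named
in Table~\ref{tab:gap} (see \cite{ABS}). There $n$ denotes the length of the
shortest $H$-orbit of non-zero vectors, in the module or its dual. For the
spaces of matrices this orbit consists of matrices of least non-zero rank; for
the last row see \cite{As87}. We put
$$D:=(q^2-1)\,q^a\,n.$$
In each case $d_0(G)<D$.

\begin{table}[ht]
\caption{The bound $D$}   \label{tab:gap}
{\small
$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c|c}
 G& H& \text{module}& a& n& D\\
\hline
 F_4(q),\ q\text{ odd}& \SL_3(q)& \text{symmetric}& 6& \frac{q^3-1}{2}&
   \hlf q^6(q^2-1)(q^3-1)\\
 \tw2E_6(q)& \SL_3(q^2)& \text{Hermitian}& 9& \frac{q^6-1}{q+1}&
   q^9(q-1)(q^6-1)\\
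 E_6(q)& \SL_3(q)^2& 3\times3& 9& \frac{(q^3-1)^2}{q-1}& q^9(q+1)(q^3-1)^2\\
 E_7(q)& \SL_6(q)& \text{alternating}& 15& \frac{(q^5-1)(q^6-1)}{q^2-1}&
   q^{15}(q^5-1)(q^6-1)\\
 E_8(q)& E_6(q)& \text{minimal}& 27& \frac{(q^9-1)(q^{12}-1)}{q^4-1}&
   \frac{q^{27}(q^9-1)(q^{12}-1)}{q^2+1}\\
\end{array}$}
\end{table}

\begin{prop}   \label{prop:small}
 Let $G$ be as in Table~\ref{tab:gap} and $V$ a non-trivial $kG$-module with
 $\dim V<D$.
 \begin{enumerate}[\rm(a)]
  \item Let $\beta'$ be a long root, $\la'\ne1$ a character of $X_{\beta'}$ and
   $N'$ a polarisation of $Q_{\beta'}$. If $\delta$ is a root orthogonal to
   $\beta'$ and $X_\delta$ normalises $N'$, then $X_\delta$ acts trivially on
   $V_{\la'}^{N'}$.
  \item $V$ is $\{\beta\}$-generic, but not $J$-generic for any
   $J\supsetneq\{\beta\}$.
  \item If $\Phi$ has type $F_4$, then $V$ is neither $\{\al_3\}$-generic nor
   $\{\al_4\}$-generic.
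  \item $V^U\ne0$.
 \end{enumerate}
\end{prop}

\begin{proof}
The group $N=X_\theta X(1,1)$ is a polarisation of $Q_\beta$. Let $\la\ne1$ be
any character of $X_\beta$ and put $Y=V_\la^N$. The non-trivial characters of
$X_\theta X_\beta$ are conjugate under $G_{\theta-\beta}\cong\SL_2(q)$, so they
occur in $V$ with a common multiplicity $m>0$. By Lemma~\ref{lem:pol} we have
$qm=\dim V_\la=q^{a+1}\dim Y$. Hence $\dim V\ge(q^2-1)q^a\dim Y$, and so
$$0<\dim Y<n.$$
Both $H$ and $X(1,0)$ centralise $X_\beta$ and normalise $N$, so they act
on~$Y$. By (Orb), $X(1,0)$ acts trivially.

(a) The roots orthogonal to $\beta$ form an irreducible system, and $\Phi(1,0)$
contains roots of each length. So after conjugation by $W$ we may assume that
$\beta'=\beta$, $\la'=\la$ and $\delta\in\Phi(1,0)$. Then $X_\delta$ commutes
with the bijection $e_N:V_\la^{N'}\to Y$ of Lemma~\ref{lem:pol}, and it acts
trivially on~$Y$.

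(b) Let $\gamma\in\Phi(0,-1)$ be long. Since $[X_\gamma,X_\beta]\le N$ and
$[X_\gamma,N]\le NX(1,0)$, the group $X_\gamma$ stabilises~$Y$. As
$\theta-\beta-\gamma\in\Phi(1,0)$, the group
$X_{\theta-\beta}=[X_\gamma,X_{\theta-\beta-\gamma}]$ acts trivially on~$Y$. So
$Y$ is the eigenspace of a linear character of $Q_\theta$ which is non-trivial
only on the root subgroup $X_\beta$. In particular $U$ acts on~$Y$. Now
$X(0,-1)$ acts trivially by (Orb), and $H$ acts trivially by~(a). Thus all
non-zero vectors of $Y$ are $\{\beta\}$-generic. Conversely, a $J$-generic
vector with $\beta\in J$ lies in $Y$ for a suitable $\la$, so $J=\{\beta\}$.

(c) As $\al_3$ and $\al_4$ are conjugate, it is enough to rule out an
$\{\al_3\}$-generic vector~$v$. Put $\delta=\al_2+2\al_3$. The characters of the
abelian group $X_{\al_2}X_{\al_2+\al_3}X_\delta$ correspond to binary symmetric
forms if $G=F_4(q)$, and to binary Hermitian forms if $G=\tw2E_6(q)$, with
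$G_{\al_3}$ acting naturally. The vector $n_2v\in V^{U_{23}}$ is fixed by
$X_\delta$, while $X_{\al_2+\al_3}$ acts on it by a non-trivial character. Hence
a non-degenerate form occurs in $V^{U_{23}}$, and we may take it to be diagonal.
A corresponding eigenvector is fixed by the polarisation $N'$ of $Q_{\al_2}$
made up of positive roots, and both $X_{\al_2}$ and $X_\delta$ act on it
non-trivially. Since $\delta$ is orthogonal to $\al_2$ and $X_\delta$ normalises
$N'$, this contradicts~(a).

(d) Apply (b) and Lemma~\ref{lem:A2} to the set formed by $\beta$ and its
neighbour in~$\Delta$.
\end{proof}

\begin{thm}   \label{thm:E}
 Let $G$ be $E_6(q)$, $\tw2E_6(q)$, $E_7(q)$ or $E_8(q)$. There is exactly one
 non-trivial simple $kG$-module of dimension less than $D$, and its dimension is
 as given in Table~\ref{tab:main}.
\end{thm}

\begin{proof}
Let $V$ be such a module. Then $M=V^U\ne0$ by Proposition~\ref{prop:small}(d).
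Let $\vt$ be a character of $T$ occurring in~$M$.

Assume first that $G$ is untwisted. Each $J\subset\Delta$ with $|J|=2$ is
conjugate to a subset containing $\beta$, so $V$ is not $J$-generic. For a root
$\gamma$ write $\vt_\gamma=\vt\circ\gamma^\vee$. We claim that $\vt_\gamma$ and
$\vt_\delta$ cannot both be non-trivial for orthogonal roots $\gamma,\delta$.
Indeed, after conjugation $(\gamma,\delta)=(\al_1,\al_2)$. Evaluating on
$\al_3^\vee$ and $\al_4^\vee$ would show that $\vt$ has trivial stabiliser in
$\langle s_1,s_2\rangle$, and Lemma~\ref{lem:rel} with $K=\emptyset$ would give
$M_\vt=0$.

Suppose that $\vt_\gamma\ne1$. By the claim, $\vt$ is fixed by the reflections
in the roots orthogonal to~$\gamma$. The group they generate is transitive on
the roots $\delta$ with $\langle\delta,\gamma^\vee\rangle=1$, so these share the
same character $\vt_\delta$. It is non-trivial, because
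$\vt_\delta\vt_{\gamma-\delta}=\vt_\gamma$. But two of these roots are
orthogonal, against the claim. As the coroots generate $T$, we conclude that
$\vt=1$. Thus \eqref{eq:rel} holds for all pairs, and $M\cong M_\Gamma$ for the
Dynkin diagram $\Gamma$ of $G$ by Lemma~\ref{lem:refl}.

Now let $G=\tw2E_6(q)$. By Proposition~\ref{prop:small}(c), the groups
$G_{\al_3}$ and $G_{\al_4}$ fix $M$ pointwise. So $\tau_3=\tau_4=1$ on $M$, and
$\vt$ is trivial on $T\cap G_\delta$ for every short root~$\delta$. The tori for
$\delta=\al_3$ and $\delta=\al_2+\al_3$ generate a group containing
$\al_2^\vee(t^{q+1})$ for all $t\in\FF_{q^2}^\times$. By conjugation $\vt$ is
also trivial on $T\cap G_\gamma$ for all long roots $\gamma$, whence $\vt=1$.
As $V$ is not $\{\al_1,\al_2\}$-generic, $M\cong M_\Gamma$ with $\Gamma=A_2$.

In either case $V$ is unique by ($\cH$). Applied with $k=\CC$, the argument
shows that the character $\chi$ of degree $d_0(G)$ has the reflection
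representation as its module of $U$-fixed points. By
Proposition~\ref{prop:small}(d) all composition factors of the reduction of
$\chi$ have non-zero $U$-fixed points. So by (Red) the module $V$ exists, and
$\dim V=d_0(G)-\delta_\Gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal degree of $F_4(q)$, $q$ odd}   \label{sec:F4odd}

Here the smallest complex character is not unipotent, and the prime $\ell=2$
behaves differently from all others.

\begin{thm}   \label{thm:F4odd}
 Let $G=F_4(q)$ with $q$ odd. There is exactly one non-trivial simple
 $kG$-module of dimension less than~$D$. Its dimension is $q^8+q^4$ if $\ell=2$,
 and $q^8+q^4+1$ otherwise.
\end{thm}

\begin{proof}
Let $V$, $M$ and $\vt$ be as in the previous proof. Again $\tau_3=\tau_4=1$ on
$M$, and $\vt$ is trivial on the coroots of all short roots. Since
$(\al_2+\al_3)^\vee=2\al_2^\vee+\al_3^\vee$, the character $\vt$ is given by the
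pair $(\vt_{\al_1},\vt_{\al_2})\in\{1,\eps\}^2$, where $\eps$ is the Legendre
symbol with values in~$k$.

If $\vt=1$, then $M\cong M_{A_2}$ as before. We show that this forces $\ell=2$.
Put $\delta=\al_2+2\al_3$. By Proposition~\ref{prop:small}(b) there is an
$\{\al_2\}$-generic vector $v$, with character $\la$ say. The group
$G_\delta\cong\SL_2(q)$ normalises the Heisenberg group $Q_{\al_2}\cap G_{23}$
of order $q^3$. As a module for their product,
$(V^{U_{23}})_\la\cong\omega\otimes F$, where $\omega$ is the Weil
representation \cite{Ge77} and $F$ is a $kG_\delta$-module. The fixed points of
$X_{\al_2+\al_3}$ on $\omega$ form a line, on which $X_\delta$ acts trivially
and $\delta^\vee(t)$ acts by $\eps(t)$. By Proposition~\ref{prop:small}(a) the
group $X_\delta$ acts trivially on $F$, and hence so does $G_\delta$. Therefore
$\delta^\vee(t)v=\eps(t)v$. On the other hand $V$ is a quotient of
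$\Ind_B^G(k)$, so by the Mackey formula the centre of $L_{\al_2}$ acts trivially
on $V^{U_{\al_2}}$. This centre contains $\delta^\vee(t)$. So $\eps=1$, that is,
$\ell=2$.

If $\vt\ne1$, then $\ell\ne2$ and the characters of $T$ on $M$ are $(1,\eps)$,
$(\eps,\eps)$ and $(\eps,1)$. Lemma~\ref{lem:rel} with $J=\{\al_1,\al_2\}$ shows
that $\tau_1=1$ on $M_{(1,\eps)}$ and $\tau_2=1$ on $M_{(\eps,1)}$. On an
eigenspace with $\vt_{\al_i}=\eps$, the quadratic relation in $\cH$ reads
$\tau_i^2=\eps(-1)q^{-1}$. So for $0\ne v\in M_{(1,\eps)}$ the vectors $v$,
$\tau_2v$, $\tau_1\tau_2v$ form a basis of $M$, and the action of $\cH$ on them
is determined.

By ($\cH$) there is thus at most one possibility for~$V$. It has $\dim V^U=3$ if
$\ell\ne2$, and $\dim V^U=2$ if $\ell=2$, since $\Phi_3$ is odd. In particular,
the character $\chi$ of degree $q^8+q^4+1$ has a 3-dimensional space of
$U$-fixed points. Its reduction has a non-trivial composition factor, and each
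such factor is isomorphic to~$V$. Counting $U$-fixed points, we see that the
reduction is $V$ if $\ell\ne2$, and consists of $V$ and one trivial module if
$\ell=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal degree of $F_4(q)$, $q$ even}   \label{sec:F4even}

Let $G=F_4(q)$ with $q>2$ even. Lemma~\ref{lem:pol} is no longer available.
Instead we use the exceptional graph automorphism $\sigma$, which interchanges
long and short roots. We write the roots as $\pm e_i\pm e_j$, $\pm e_i$ and
$\hlf(\pm1,\pm1,\pm1,\pm1)$, with
$$\al_1=e_2-e_3,\quad\al_2=e_3-e_4,\quad\al_3=e_4,\quad
  \al_4=\hlf(1,-1,-1,-1).$$
Then $\sigma$ interchanges $X:=X_{e_1+e_2}$ with $Y:=X_{e_1}$, and $Q:=U_{234}$
with $Q':=U_{123}$. Recall that root subgroups for orthogonal short roots
commute in characteristic~2.

The centre of $Q'$ is $A=Y\prod_{j>1}X_{e_1\pm e_j}$. It is the natural
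7-dimensional orthogonal module for $G_{123}$, in which $Y$ is the radical of
the bilinear form and $X$ is a singular line. The quotient $Q'/Y$ is abelian,
and the short root subgroups of $Q'$ generate a Heisenberg group of order $q^9$
with centre~$Y$.

The $q^6-1$ non-trivial characters of $A/Y$ form one $L_{123}$-orbit. Let $b(V)$
be their multiplicity in a module~$V$. Every other non-trivial character of $A$
determines a non-degenerate hyperplane of type $\eps=\pm1$. There are
$\hlf q^3(q^3+\eps)$ hyperplanes of type $\eps$, each belonging to $q-1$
characters, and this gives two more orbits. Because of the Heisenberg group,
their multiplicities in $V$ have the form $q^4m_\eps$ with integers $m_\eps$.
Put $m(V)=m_++m_-$ and $c(V)=m_+-m_-$. The function $m$ is additive, and it is
positive on non-trivial modules.

\begin{lem}   \label{lem:count}
 Let $V$ be a non-trivial $kG$-module with $\dim V<q^{11}-2q^8$. Then $m(V)=1$
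 and $b(V)=\hlf q^2(q^2\pm1)$.
\end{lem}

\begin{proof}
A hyperplane of type $\eps$ contains $(q^3-\eps)(q^2+\eps)$ of the $q^6-1$
non-zero singular vectors of~$A$. So $\hlf q^3(q^2+\eps)$ of these hyperplanes
contain $X$, and $\hlf q^5(q-1)$ do not. The characters of $XY$ hence occur in
$V$ with the following total multiplicities:
$$\begin{array}{l|l}
 \text{non-trivial on $X$ and on $Y$}& \hlf(q-1)^2q^9\,m(V)\\[2pt]
 \text{non-trivial on $Y$ only}& \hlf(q-1)q^7\,(q^2m(V)+c(V))\\[2pt]
 \text{non-trivial on $X$ only}& (q-1)q^5\,b(V)
\end{array}$$
Comparison with the same table for the twisted module $V^\sigma$ yields
$$m:=m(V)=m(V^\sigma)\qquad\text{and}\qquad
  b(V)=\hlf q^2\big(q^2m+c(V^\sigma)\big).$$
Since $|c(V)|,|c(V^\sigma)|\le m$, the non-trivial characters of $A$ contribute
at least
$$\hlf m\big((q-1)q^7(q^3-1)+(q^6-1)q^2(q^2-1)\big)
  =\hlf m\,(q^{11}-2q^8+q^7-q^4+q^2)$$
to $\dim V$. So $m=1$ and $c(V^\sigma)=\pm1$.
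\end{proof}

Let $S$ be the unipotent radical of the Siegel parabolic subgroup of
$G_{234}\cong\Sp_6(q)$, so that $U_{34}=QS$. It is the group of symmetric
$3\times3$ matrices, and its characters correspond to quadratic forms
on~$\FF_q^3$. The non-zero forms fall into four $\GL_3(q)$-orbits: squares of
linear forms, hyperbolic binary forms, anisotropic binary forms, and
non-degenerate ternary forms.

\begin{prop}   \label{prop:F4even}
 Let $V$ be as in Lemma~\ref{lem:count}.
 \begin{enumerate}[\rm(a)]
  \item In $V^Q$ the squares of linear forms occur with multiplicity at most~$1$,
   and non-degenerate forms do not occur. Exactly one of the two orbits of
   binary forms occurs, with multiplicity~$1$.
  \item $V$ is not $J$-generic for any $J$ with $|J|=2$.
 \end{enumerate}
\end{prop}

\begin{proof}
Let $\nu$ be a character of $A$ which is non-trivial on $X_{e_1-e_2}$ and trivial
on the other six root subgroups. Then $V_\nu$ is stable under $U$ and under
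$G_{23}\cong\Sp_4(q)$, and it has dimension $b:=b(V)<q^4-1$. We first show that
$Q$ acts trivially on $V_\nu$. The roots of $Q$ not belonging to $A$ are
$\hlf(1,1,\pm1,\pm1)$, $e_2$ and $e_2\pm e_j$ for $j=3,4$.

The first four root subgroups form, modulo $X$, a 4-dimensional module for
$G_{23}$ whose non-trivial characters are all conjugate. So they act trivially
on $V_\nu$ by (Orb). Consequently the action of $X_{e_2}$ on $V_\nu$ commutes
with that of $Q'G_{23}$.

Suppose that this action is non-trivial. The torus
$(e_1+e_2)^\vee(\FF_q^\times)$ fixes $\nu$ and is transitive on the non-trivial
characters of $X_{e_2}$. So some eigenspace of $X_{e_2}$ is a non-zero
$Q'G_{23}$-module of dimension at most $b/(q-1)$. This is less than
$(q^4-1)/(q-1)$, the minimal index of a proper subgroup of $\Sp_4(q)$ (see
\cite[Tab.~5.2.A]{KL}). Hence there is a $G_{23}$-invariant linear character
$\eta$ of $Q'$ extending~$\nu$. For $\mu=\hlf(1,-1,-1,1)$ we have
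$$[x_{\al_2}(t),x_\mu(u)]=x_{\mu+\al_2}(tu)\,x_{e_1-e_2}(tu^2).$$
Applying $\eta$ we find $y,z\in\FF_q$ with $z\ne0$ such that $t(yu+zu^2)$ has
absolute trace zero for all $t,u\in\FF_q$. Then $yu+zu^2=0$ for all $u$, which
is impossible for $q>2$. So $X_{e_2}$ acts trivially.

Modulo $X_{e_2}$, the last four root subgroups form the natural
$G_{23}$-module, and (Orb) applies again. Thus $V_\nu\subseteq V^Q$. Since
$A=X_{e_1-e_2}(A\cap Q)$, it follows that $V_\nu$ is the full $\nu$-eigenspace
of $X_{e_1-e_2}$ on~$V^Q$.

(a) The group $X_{e_1-e_2}$ is a long root subgroup in $S$, and restriction of
characters to it amounts to evaluating forms at a fixed vector. The numbers of
forms taking a given non-zero value at this vector are, for the four orbits,
$$q^2,\qquad\hlf q^2(q^2-1),\qquad\hlf q^2(q^2-1),\qquad q^5-q^4.$$
The last number exceeds $b$, so that orbit does not occur. The multiplicities
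$y_1,y_2,y_3$ of the other three satisfy $2y_1+(q^2-1)(y_2+y_3)=q^2\pm1$. The
right hand side is odd, so $y_2+y_3=1$ and $y_1\le1$.

(b) Let $V_0\subseteq V^Q$ be the eigenspace for a character of $S$ which is
non-trivial only on the root subgroup $X_{\al_2}$. By (a), $\dim V_0\le1$. So
the perfect group $\langle X_{\al_3},G_{\al_4}\rangle$, which stabilises $V_0$,
acts trivially on it. This proves the claim for $\{\al_2,\al_3\}$ and
$\{\al_2,\al_4\}$, and therefore for the conjugates $\{\al_1,\al_3\}$ and
$\{\al_1,\al_4\}$ of the latter. It also shows that
$V_0\subseteq V^{U_{\al_2}}$.

Next, the vector $(1,1,1,\hlf)$ defines a parabolic subgroup whose Levi factor
has simple roots $e_1-e_2$ and $e_2-e_3$. If $V$ were
$\{\al_1,\al_2\}$-generic, there would be a generic vector with respect to this
parabolic subgroup. It would lie in $V_\nu$ for a suitable $\nu$, with
$X_{e_2-e_3}\le Q$ acting non-trivially, a contradiction. The remaining set
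$\{\al_3,\al_4\}$ is excluded by considering~$V^\sigma$.
\end{proof}

We need the following case of a theorem of Guralnick and Tiep
\cite[Thm.~1.1]{GT04}. For $q>2$ even, the non-trivial simple
$k\Sp_6(q)$-modules of dimension less than $q^2(q^3-1)$ are Weil modules. The
smallest of them has dimension $\hlf q(q-1)(q^3-1)$, is the only one of that
dimension, and is the reduction of a unipotent character. The others have
dimension equal to, or one less than, one of
$$\frac{(q^3+1)(q^3+q)}{2(q+1)},\qquad\frac{(q^3\pm1)(q^3\mp q)}{2(q-1)},\qquad
  \frac{q^6-1}{q\pm1}.$$

\begin{thm}   \label{thm:F4even}
 Let $G=F_4(q)$ with $q>2$ even. The non-trivial simple $kG$-modules of
 dimension less than $q^{11}-2q^8$ are the four modules in Table~\ref{tab:F4}.
 Each is the only non-trivial composition factor of the reduction of the
 unipotent character $\chi$ in the first column.
\end{thm}

\begin{table}[ht]
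\caption{Small modules for $F_4(q)$, $q>2$ even}   \label{tab:F4}
$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
 \chi& \chi(1)& \dim V\\
\hline
 B_2,1& \hlf q(q^3-1)^2(q^4+1)& \chi(1)\\
 \phi_{2,4}',\ \phi_{2,4}''& \hlf q(q^6+1)(q^4+1)&
   \chi(1)-1\text{ if }\ell\mid\Phi_3,\text{ else }\chi(1)\\
 \phi_{4,1}& \hlf q(q^3+1)^2(q^4+1)&
   \chi(1)-1\text{ if }\ell\mid\Phi_{12},\text{ else }\chi(1)\\
\end{array}$
\end{table}

\begin{proof}
By Lemma~\ref{lem:count} the reduction of each listed character has $m=1$, and so
exactly one non-trivial composition factor. For the first character $\chi^U=0$,
so its reduction is simple. For the other three, $\chi^U$ is the reflection
representation of one of the two subdiagrams $A_2$ or of $F_4$, and the
dimension follows from (Red). It remains to see that there is no further
module~$V$.

Assume first that $M=V^U\ne0$, and let $\vt$ occur in~$M$. A long root and a
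short root which are orthogonal form a pair conjugate to $(\al_1,\al_4)$. As in
the proof of Theorem~\ref{thm:E}, Proposition~\ref{prop:F4even}(b) and
Lemma~\ref{lem:rel} show that $\vt$ is trivial on one of their coroots.

Suppose that $\vt\ne1$. The coroots of the long roots generate $T$, so we may
assume that $\vt_\gamma\ne1$ for $\gamma=e_1+e_2$. Then $\vt$ is trivial on the
coroots of the short roots orthogonal to $\gamma$. As $q-1$ is odd, it is
trivial on all cocharacters orthogonal to~$\gamma$. Therefore
$\vt_\mu^2=\vt_\gamma^{\langle\gamma,\mu^\vee\rangle}$ for every root $\mu$. So
$\vt_\mu\ne1$ for the orthogonal roots $\mu=e_1$ and $\mu=e_2+e_3$, a
contradiction.

Thus $\vt=1$, and \eqref{eq:rel} holds for all pairs. If $E_2E_3\ne0$, then
$M\cong M_{F_4}$. Otherwise \eqref{eq:rel} also gives $E_3E_2=0$, since
$\ell\ne2$. Then $E_1M+E_2M$ is a submodule annihilated by $E_3$ and $E_4$. So
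one of the two pairs of operators vanishes on $M$, and $M\cong M_{A_2}$ for the
other. By ($\cH$), $V$ is one of the last three modules in the table.

Now assume that $V^U=0$. By Lemma~\ref{lem:A2} we have
$V^{U_{12}}=V^{U_{34}}=0$, and in particular $V^{U_\al}=0$ for all
$\al\in\Delta$. So $S$ has no fixed points on $V^Q$, and the space $V_0$ from the
previous proof is zero. By Proposition~\ref{prop:F4even}(a), $V^Q$ affords a
single orbit of binary forms, with multiplicity one. It is thus a simple
$G_{234}$-module of dimension $\hlf q(q\pm1)(q^3-1)$. By the result of
\cite{GT04} quoted above, it is the smallest Weil module. Using $\sigma$, the
$G_{123}$-module $V^{Q'}$ is determined in the same way.

Put $J=\{\al_2,\al_3\}$ and $e=e_{U_J}$. Then $eV$ is the reduction of the
cuspidal unipotent character of $G_J\cong\Sp_4(q)$. It is simple, since its
dimension $\hlf q(q-1)^2$ equals the lower bound in \cite{LS74}.

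Let $V_1$ be a second such module with $V_1^U=0$. We have isomorphisms
$V^Q\to V_1^Q$ and $V^{Q'}\to V_1^{Q'}$ over $G_{234}$ and $G_{123}$,
respectively. By Schur's lemma we can scale them so that they induce the same map
$f:eV\to eV_1$. Since $L_J$ is generated by its intersections with these two
groups, $f$ commutes with~$L_J$.

The algebra $ekGe$ is generated by $L_Je$ and the elements $en_we$, with $w$ of
minimal length in $W_JwW_J$. If $wJ\ne J$, then $en_we$ maps $V$ into
$V^{U_{J\cap wJ}}=0$, and likewise for~$V_1$. If $wJ=J$, then by \cite{How80} $w$
is a product, with lengths adding up, of elements of $W_{123}$ and $W_{234}$
stabilising~$J$. The element $en_we$ factorises accordingly, so it commutes
with~$f$. Thus $eV\cong eV_1$ as $ekGe$-modules, and $V\cong V_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal degree of $\tw2F_4(q)$}   \label{sec:Ree}

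Finally let $G=\tw2F_4(q)$, where $q=2s^2$ with $s=2^n\ge2$. We number the root
subgroups $U_i$, $i\in\ZZ/16\ZZ$, cyclically, in such a way that $|U_i|=q$ for
odd~$i$. For even $i$, the group $U_i$ is a Sylow 2-subgroup of $\Sz(q)$. Its
centre $Z_i$ has order $q$, and its irreducible characters which are non-trivial
on $Z_i$ have degree~$s$. The Weyl group contains the rotation $i\mapsto i+2$.

The group $Q=U_{-3}U_{-2}\cdots U_3$ is the unipotent radical of a parabolic
subgroup with Levi factor $L=\langle U_{\pm4}\rangle\times Z(L)\cong
\Sz(q)\times C_{q-1}$. Put $A=Z_{-2}U_{-1}Z_0U_1Z_2$. We use the following
standard facts (see \cite[\S10]{FS74} and \cite[(16.9)]{TW}).
\begin{enumerate}[(1)]
 \item The group $A$ is elementary abelian, normal in $QL$ and centralised
  by~$U_0$. Moreover $[A,Q]=Z_0$, and $Z_0$ is centralised by $Q\,\Sz(q)$.
 \item The quotient $A/Z_0$ is the natural 4-dimensional module for $\Sz(q)$, on
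  which $Z(L)$ induces all scalars. The images of $Z_{\pm2}$ are points of the
  Suzuki--Tits ovoid, and $U_{-1}U_1Z_2$ maps onto the tangent plane at~$Z_2$.
 \item The non-trivial characters of $A/Z_0$ form two $L$-orbits. One has length
  $(q-1)(q^2+1)$ and corresponds to the tangent planes. The other has length
  $q(q-1)(q^2+1)$.
 \item The normaliser of $Z_0Z_2$ is transitive on its non-trivial characters.
\end{enumerate}

For $\ell>3$ the next result is due to Himstedt \cite{Hi11}, who derived it from
bounds on decomposition numbers. The argument below applies to all odd~$\ell$.

\begin{thm}   \label{thm:Ree}
 For $G=\tw2F_4(q)$ with $q>2$ and $\ell\ne2$ we have
 $d_\ell(G)=s(q^2-1)(q^3+1)$.
\end{thm}

\begin{proof}
There are unipotent characters of this degree, so it suffices to show that every
non-trivial $kG$-module $V$ satisfies
$$\dim V\ge s(q-1)(q^4+q^3+q+1).$$

Let $\la\ne1$ be a character of~$Z_0$. By~(1), the map
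$x\mapsto\la([\,\cdot\,,x])$ is a homomorphism from $Q$ to the character group of
$A/Z_0$. Its image is non-trivial and invariant under $\Sz(q)$, so it is
surjective. Hence $Q$ is transitive on the $q^4$ extensions of $\la$ to~$A$.
Their eigenspaces are $U_0$-modules, so $\dim V_\la=q^4sm$ for some integer
$m\ge1$. If $m\ge2$, then $\dim V\ge2s(q-1)q^4$ and we are done. So let $m=1$.
By~(4), each non-trivial character of $Z_0Z_2$ then has multiplicity $q^3s$.

Let $b_1$ and $b_2$ be the multiplicities of the two orbits in~(3). Exactly one
tangent plane passes through the point~$Z_2$. So of the $q^3(q-1)$ characters of
$A/Z_0$ which are non-trivial on $Z_2$, exactly $q^2(q-1)$ lie in the first
orbit. It follows that
\begin{equation}   \label{eq:Ree}
 b_1+(q-1)b_2=qs.
\end{equation}
The non-trivial characters of $A$ therefore contribute
$$s(q-1)q^4+(q-1)(q^2+1)(b_1+qb_2)\ \ge\ s(q-1)(q^4+q^3+q)$$
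to $\dim V$. It remains to prove that $\dim V^A\ge s(q-1)$.

Consider the conjugate $A'=Z_0U_1Z_2U_3Z_4$ of $A$. Let $\nu$ be a character of
$A'$ which is non-trivial on $Z_4$ and trivial on the other four factors. By~(2)
we have $\dim V_\nu=b_1$. The character $\nu$ is fixed by $Z(L)$, which
centralises $Z_4$. It is fixed by $U_{-1}\cdots U_5$, whose commutator with $A'$
is $Z_2$, and by $U_{-2}$, since $[U_{-2},A']\le U_{-1}\cdots U_3$. So $AZ(L)$
acts on $V_\nu$, with $Z_0$ acting trivially. As $Z(L)$ permutes the non-trivial
characters of $A/Z_0$ freely, \eqref{eq:Ree} yields
$$\dim V_\nu^A\equiv b_1\equiv s\not\equiv0\pmod{q-1}.$$
Thus $Z_4$ acts non-trivially on the $L$-module~$V^A$. Each of the $q-1$
non-trivial characters of $Z_4$ then occurs in $V^A$ with multiplicity at
least~$s$, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
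\end{document}
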